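\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Maximal distance between exceptional Dehn twists]
{On surfaces realizing the maximal distance between exceptional Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a pseudo-Anosov mapping class is composed with the $n$-th power of a Dehn twist, the result is again pseudo-Anosov with finitely many exceptions. Fathi proved that two exceptional values of $n$ differ by at most $6$, and Boyer, Gordon and Zhang lowered this to $5$. We prove that the optimal bound is $4$, and that it is attained only on the torus and the once-punctured torus. On all other surfaces the difference is at most $3$.
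\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $S$ be a closed connected oriented surface with finitely many points removed, and assume that $S$ is a torus or $\chi(S)<0$.
A \textit{curve} on $S$ is the isotopy class of a simple closed curve bounding neither a disk nor a once-punctured disk. A \textit{system} is a non-empty finite set of curves.
Fix an orientation-preserving mapping class $f$ and a curve $\gamma$. Let $T=T_\gamma$ be the right-handed Dehn twist along $\gamma$, and put $f_n=T^nf$.
We call $n$ \textit{exceptional} if $f_n$ is not pseudo-Anosov (not Anosov, if $S$ is a torus).
By the Nielsen--Thurston classification \cite{FM}, such an $f_n$ is periodic or reducible, and so it leaves some system invariant.
If an $f$-invariant system is disjoint from $\gamma$, then all integers are exceptional. Hence we always assume:
\begin{equation}\tag{$*$}
\text{every $f$-invariant system meets $\gamma$.}
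\end{equation}
This holds when $f$ is pseudo-Anosov, and also when the curves $f^j(\gamma)$ fill $S$.

Long and Morton \cite{LM} showed that a pseudo-Anosov $f$ has only finitely many exceptional integers. Fathi \cite{Fa} then found a bound independent of $S$, $f$ and $\gamma$: two exceptional integers differ by at most $6$.
Boyer, Gordon and Zhang \cite{BGZ} improved this to $5$, and used it to bound the distance between exceptional Dehn fillings of manifolds with first Betti number at least two.
On the torus the difference can be $4$. As far as we know, it has remained undecided whether $5$ occurs. We show that it does not, and we determine the surfaces on which $4$ occurs.

\begin{theorem}\label{thm:main}
Assume $(*)$. Then any two exceptional integers differ by at most $4$. If two of them differ by $4$, then $S$ is a torus or a once-punctured torus.
\end{theorem}

Both statements are sharp. On the torus or the once-punctured torus, take
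$T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$f=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.
Then $f_n$ has trace $n$, so the exceptional integers are $0,\pm1,\pm2$.
On the twice-punctured torus the difference can be $3$.
On a closed surface of genus at least two it can be $2$; we do not decide whether the best bound for such a surface is $2$ or $3$.

By Thurston's theorem \cite{Th}, when $\chi(S)<0$ the mapping torus of $f_n$ is hyperbolic exactly when $n$ is not exceptional. These mapping tori arise from that of $f$ by surgery on a copy of $\gamma$ in a fiber, along the slopes which meet the slope of the fiber once. This gives the following.

\begin{corollary}
Let $K$ be an essential non-peripheral simple closed curve in a fiber $S$ of an orientable hyperbolic surface bundle over the circle. Among the slopes of $K$ which meet the slope of $S$ once, at most five yield non-hyperbolic manifolds. At most four do so, unless $S$ is a once-punctured torus.
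\end{corollary}

Along the way we obtain a bound which improves as $\gamma$ meets its iterates more often. We write $i(\cdot,\cdot)$ for the geometric intersection number.

\begin{theorem}\label{thm:generic}
Assume $(*)$. Let $k$ be the least positive integer with $m=i(\gamma,f^k(\gamma))>0$. Then any two exceptional integers differ by at most $2+4/m$.
\end{theorem}

Our argument has a parallel in the study of toroidal Dehn fillings by Goda and Teragaito \cite{GT}, which builds on Gordon \cite{Go}. There, two punctured tori are intersected, and the arcs of intersection are counted with the help of the parity rule and the jumping number. The few configurations surviving at the maximal distance are then shown to use up almost all of the manifold.
In our setting, invariant systems for two exceptional integers sweep out tori or Klein bottles in two surgered bundles, and their intersection points sweep out the arcs.
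Instead of drawing the graphs on the tori, we record the arcs, with signs, where they pass through one fiber.
This allows the tori to be immersed, which is needed for periodic classes. The classification of toroidal fillings at distance at least $4$ by Gordon and Wu \cite{GW} applies to pairs of reducible classes, but not to periodic classes whose mapping tori are atoroidal, and we do not use it.
The signed count is an exact version of the coarse twisting numbers of \cite{MM}, and the proof of Theorem \ref{thm:generic} is in the spirit of \cite{Fa} and of Behrstock's inequality \cite{Be}.

Section \ref{sec:pre} sets up the signed count. Theorem \ref{thm:generic} is proved in Section \ref{sec:generic}, and it settles Theorem \ref{thm:main} for $m\ge3$. The case $m=2$ is treated in Section \ref{sec:m2}, and the case $m=1$ in Sections \ref{sec:m1} and \ref{sec:extreme}. The examples are in Section \ref{sec:examples}.

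\section{Preliminaries}\label{sec:pre}

The torus and the once-punctured torus have the same curves and the same mapping classes, so we assume $\chi(S)<0$ from now on.
Give $S$ a complete hyperbolic metric of finite area, and represent curves by geodesics.
A \textit{lift} of a curve is a complete geodesic in the universal cover $\mathbb H^2$. Distinct lifts have no common ideal endpoint.
A system is a \textit{multicurve} if its curves are mutually disjoint.
Every number which we attach to curves is extended to systems by summation.

A \textit{crossing} of curves $x$ and $y$ is a $\pi_1S$-orbit of pairs $(\wt x,\wt y)$ of lifts which cross. There are $i(x,y)$ crossings.
A \textit{$\gamma$-transversal} of a pair $(\wt x,\wt y)$ is a lift of $\gamma$ which crosses both $\wt x$ and $\wt y$.
Let $N_\gamma(x,y)$ be the number of crossings which have a $\gamma$-transversal.

The lifts of $\gamma$ cut $\mathbb H^2$ into \textit{regions}. Fix a lift $\wt\gamma$ and one of its two sides. The other boundary lines of the adjacent region on that side are called the \textit{exits} on that side.
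Seen from $\wt\gamma$, they are ordered from left to right.
A generator of the stabilizer of $\wt\gamma$ moves the exits on one side to the right, and those on the other side to the left.
Assign real coordinates to the exits on each side, increasing from left to right, so that this generator adds $1$ on the first side and $-1$ on the second. For instance, project an endpoint of each exit orthogonally to $\wt\gamma$ and rescale.

A point $p\in x\cap\gamma$ is represented by a lift $\wt x$ crossing $\wt\gamma$, which is unique up to the stabilizer. This lift passes through one exit on each side; let $(u,v)$ be their coordinates. Similarly let $q\in y\cap\gamma$ be represented by $\wt y$, with coordinates $(u',v')$. Put
\[
\psi(t)=\frac{\lfloor t\rfloor+\lceil t\rceil}{2},\qquad
\tau(p,q)=\psi(u'-u)+\psi(v'-v).
\]
The function $\psi$ is odd and non-decreasing, and $\psi(t+1)=\psi(t)+1$. Hence $\tau(p,q)$ does not depend on the chosen lifts.
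Also $\psi(t)=\frac12\sum_{|j|\le J}\sgn(t+j)$ for all large $J$. Therefore
\begin{equation}\label{eq:sigma}
\tau(p,q)=\sum_{\wt y}\sigma(\wt x,\wt y;\wt\gamma),\qquad
\sigma(\wt x,\wt y;\wt\gamma)=\frac{\sgn(u'-u)+\sgn(v'-v)}{2},
\end{equation}
where $\wt x$ is fixed and $\wt y$ runs over the lifts representing $q$. Only finitely many terms are non-zero. Finally, define
\[
\tw_\gamma(x,y)=\sum_{p\in x\cap\gamma}\ \sum_{q\in y\cap\gamma}\tau(p,q).
\]
By \eqref{eq:sigma}, this depends only on the order of the exits. So $\tw_{g(\gamma)}(g(x),g(y))=\tw_\gamma(x,y)$ for any orientation-preserving mapping class $g$. The same is true of $N_\gamma$.

\begin{lemma}\label{lem:tw}
For any curves $x$ and $y$, the following hold.
\begin{itemize}
\item[\rm(1)] $\tw_\gamma(x,T_\gamma(y))=\tw_\gamma(x,y)+i(x,\gamma)\,i(y,\gamma)$.
\item[\rm(2)] If a curve $z\ne\gamma$ is disjoint from $\gamma$, then $\tw_\gamma(x,T_z(y))\ge\tw_\gamma(x,y)$.
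\item[\rm(3)] $|\tw_\gamma(x,y)|\le N_\gamma(x,y)\le i(x,y)$.
\item[\rm(4)] $i(x,y)-N_\gamma(x,y)$ does not change when $y$ is replaced by $T_\gamma(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) A suitable lift of $T_\gamma$ fixes the exits on one side of $\wt\gamma$ and adds $1$ to the coordinates on the other side. So each $\tau(p,q)$ increases by $1$.

(2) Lift $T_z$ so that it fixes $\wt\gamma$ pointwise. On the circle at infinity this lift is a right earthquake along the lifts of $z$. Hence it moves each ideal point weakly to the right as seen from $\wt\gamma$. (This is the right-veering property of a Dehn twist \cite{HKM}.) Thus no coordinate of an exit decreases, and $\psi$ is non-decreasing.

(3) By \eqref{eq:sigma}, $\tw_\gamma(x,y)$ is the sum of $\sigma(\wt x,\wt y;\wt\gamma)$ over all $\pi_1S$-orbits of triples. Fix $\wt x$ and $\wt y$. If they coincide, all their terms vanish. Otherwise their $\gamma$-transversals, if any, are finitely many consecutive lifts of $\gamma$. Between two consecutive transversals, $\wt x$ and $\wt y$ use the same exit. So only the two outermost signs are non-zero. These are equal if $\wt x$ and $\wt y$ cross, and opposite if they do not. Hence a crossing with a $\gamma$-transversal contributes $\pm1$, and any other pair contributes $0$.

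(4) This is clear if $x$ or $y$ is $\gamma$. Otherwise, a crossing without a $\gamma$-transversal is given by two lifts which meet a common region $\Omega$, cross no common boundary line of $\Omega$, and whose ends alternate around $\Omega$. The pair determines $\Omega$. The lift of $T_\gamma$ which is the identity on $\Omega$, away from a collar of its boundary, preserves these conditions. This gives a bijection between such crossings of $x,y$ and those of $x,T_\gamma(y)$.
\end{proof}

A system disjoint from $\gamma$ is fixed by $T$. So it is invariant under one $f_n$ if and only if it is invariant under all of them. Hence $(*)$ passes from $f$ to every $f_n$.

Put $\gamma_j=f^j(\gamma)$. If these curves were mutually disjoint, they would form an invariant system disjoint from $\gamma$. Hence the numbers $k$ and $m$ of Theorem \ref{thm:generic} exist.
For $0<|j|<k$, the curve $\gamma_j$ is disjoint from $\gamma$. It is also distinct from $\gamma$, since otherwise $\gamma_k=\gamma_{k-|j|}$.
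As $T$ fixes these curves, we have
\begin{equation}\label{eq:orbit}
f_n^{\,j}(\gamma)=\gamma_j\qquad(-k\le j<k)
\end{equation}
for every $n$. In particular, $k$ and $m$ do not change when $f$ is replaced by $f_n$.

Thus we may assume until the end of Section \ref{sec:extreme} that the two exceptional integers are $0$ and $d>0$. Choose an $f$-invariant system $c$ and an $f_d$-invariant system $c'$. If the mapping class is reducible, its system may be taken to be a multicurve. If it is periodic, its system may be taken to contain any prescribed finite set of curves. Put
\[
a=i(c,\gamma),\qquad a'=i(c',\gamma),\qquad \delta=\gamma_{-k},\qquad w_j=\tw_{\gamma_j}(c,c').
\]
Then $a,a'>0$ by $(*)$, and $i(\gamma,\delta)=m$. By \eqref{eq:orbit},
\begin{equation}\label{eq:equal}
i(c,\gamma_j)=a,\qquad i(c',\gamma_j)=a'\qquad(-k\le j<k).
\end{equation}

\begin{lemma}\label{lem:jump}
\begin{itemize}
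\item[\rm(1)] $w_0-w_{-1}=daa'$, and $w_{-k}\le\dots\le w_{-1}<w_0\le\dots\le w_{k-1}$. In particular,
\begin{equation}\label{eq:key}
daa'\le\tw_\gamma(c,c')-\tw_\delta(c,c').
\end{equation}
\item[\rm(2)] $N_{\gamma_{-1}}(c,c')=N_\gamma(c,c')$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $f(c)=c$ and $f(c')=T^{-d}(c')$. Hence $w_{j-1}=\tw_{\gamma_j}(c,T^{-d}(c'))$. For $j=0$ this equals $w_0-daa'$ by Lemma \ref{lem:tw}(1). For $0<|j|<k$ it is at most $w_j$ by Lemma \ref{lem:tw}(2). This proves (1).

Similarly, $N_{\gamma_{-1}}(c,c')=N_\gamma(c,T^{-d}(c'))$ and $i(c,c')=i(c,T^{-d}(c'))$. So (2) follows from Lemma \ref{lem:tw}(4).
\end{proof}

In the language of \cite{GT}, the punctured tori swept out by $c$ and $c'$ have $a$ and $a'$ boundary components, with slopes at distance $d$. The number $daa'$ in Lemma \ref{lem:jump} is thus the number of edge endpoints of the graphs of intersection.

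\section{Generic case}\label{sec:generic}

In this section $m\ge1$ is arbitrary.

\begin{lemma}\label{lem:generic}
We have $|\tw_\gamma(c,c')|\le(1+2/m)aa'$. If equality holds, then
\begin{itemize}
\item[\rm(i)] every crossing of $\delta$ with $c$ or with $c'$ has a $\gamma$-transversal; and
\item[\rm(ii)] if lifts of two different members of the list $c,c',\delta$ cross the same lift of $\gamma$, then they have no common exit.
\end{itemize}
The same statements hold with $\gamma$ and $\delta$ interchanged.
\end{lemma}

\begin{proof}
For real numbers $s$ and $t$, we have $|\psi(s+t)-\psi(s)-\psi(t)|\le1/2$, and the left side vanishes if one of $s$, $t$, $s+t$ is an integer. Hence
\begin{equation}\label{eq:triple}
|\tau(p,q)-\tau(p,r)-\tau(r,q)|\le1
\end{equation}
for $p\in c\cap\gamma$, $q\in c'\cap\gamma$ and $r\in\delta\cap\gamma$. The inequality is strict if two of these three points have representatives with a common exit. Summing over all $p,q,r$ gives
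\[
|m\tw_\gamma(c,c')-a'\tw_\gamma(c,\delta)-a\tw_\gamma(\delta,c')|\le maa'.
\]
By Lemma \ref{lem:tw}(3) and \eqref{eq:equal},
\[
|\tw_\gamma(c,\delta)|\le N_\gamma(c,\delta)\le a,\qquad |\tw_\gamma(\delta,c')|\le N_\gamma(\delta,c')\le a'.
\]
The bound follows. Equality in these last inequalities gives (i), and equality in \eqref{eq:triple} for all $p,q,r$ gives (ii). We have used only \eqref{eq:equal}, which is symmetric in $\gamma$ and $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
By \eqref{eq:key} and Lemma \ref{lem:generic}, $daa'\le2(1+2/m)aa'$.
\end{proof}

In particular, $d\le3$ when $m\ge3$.

\section{The case $m=2$}\label{sec:m2}

Here Theorem \ref{thm:generic} gives $d\le4$.

\begin{proposition}\label{prop:m2}
If $m=2$, then $d=4$ is impossible.
\end{proposition}

\begin{proof}
Assume $d=4$. Then, for any choice of $c$ and $c'$,
\[
\tw_\gamma(c,c')=2aa',\qquad\tw_\delta(c,c')=-2aa'.
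\]
So (i) and (ii) of Lemma \ref{lem:generic} hold, also with $\gamma$ and $\delta$ interchanged.
If $f$ were periodic, we could choose $c$ to contain $\gamma$. A crossing of $\gamma$ with $\delta$ has no $\gamma$-transversal, contrary to (i). Hence $f$ is reducible, and we take $c$ to be a multicurve.

By (i) and (ii), each crossing of $\delta$ with $c$ or $c'$ has exactly one $\gamma$-transversal. Indeed, of two consecutive transversals, one would be a common exit for the other. Likewise, each crossing of $\gamma$ with $c$ or $c'$ has exactly one $\delta$-transversal.
Call a point $\wt\gamma\cap\wt\delta$ a \textit{vertex}, and say that a lift of $c$ or $c'$ \textit{passes} this vertex if it crosses both $\wt\gamma$ and $\wt\delta$.
Thus a lift of $c$ or $c'$ which crosses $\wt\gamma$ passes exactly one vertex on $\wt\gamma$, and the same holds for $\wt\delta$.

The generator of the stabilizer of $\wt\gamma$ shifts the vertices on $\wt\gamma$ by two places. Let $\wt x$ and $\wt y$ be lifts of $c$ and $c'$ crossing $\wt\gamma$. If their vertices are at least two places apart, then the lift of $\delta$ through an intermediate vertex separates $\wt x$ from $\wt y$.
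By (ii), $\sigma(\wt x,\wt y;\wt\gamma)$ is $\pm1$ if $\wt x$ and $\wt y$ cross, and $0$ otherwise.
So \eqref{eq:sigma} gives $|\tau(p,q)|\le2$. Equality holds only if a lift representing $q$ crosses two lifts representing $p$, and these pass the two vertices adjacent to its own.
Since $\tw_\gamma(c,c')=2aa'$, equality holds for all $p$ and $q$. The same argument applies along $\wt\delta$.

Now let $\wt y$ be a lift of $c'$ passing a vertex $v=\wt\gamma\cap\wt\delta$. Its two ends lie in opposite quadrants of $\wt\gamma\cup\wt\delta$. Let one of these quadrants be bounded by the rays $r_1\subset\wt\gamma$ and $r_2\subset\wt\delta$, and let $v_j$ be the vertex adjacent to $v$ on $r_j$.
By the previous paragraph, $\wt y$ crosses lifts $\wt x_1$ and $\wt x_2$ of $c$ which pass $v_1$ and $v_2$ respectively.
The lift $\wt x_1$ crosses $\wt\gamma$ but not $\wt\delta$, and $\wt x_2$ crosses $\wt\delta$ but not $\wt\gamma$.

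Let $U_1$ be the half-plane bounded by $\wt x_1$ which misses $\wt\delta$, and let $U_2$ be the half-plane bounded by $\wt x_2$ which misses $\wt\gamma$. Since $c$ is a multicurve, $\wt x_1$ and $\wt x_2$ are disjoint. As $\wt x_2$ meets $\wt\delta$, it lies outside $U_1$, and similarly $\wt x_1$ lies outside $U_2$. Hence $U_1\cap U_2=\emptyset$.
Neither half-plane meets the quadrant opposite to the one bounded by $r_1$ and $r_2$, where one end of $\wt y$ lies. So the other end of $\wt y$ must lie in both $U_1$ and $U_2$, a contradiction.
\end{proof}

\section{The case $m=1$}\label{sec:m1}

For $m=1$, Theorem \ref{thm:generic} gives only Fathi's bound $6$. We do better by counting the crossings for $\gamma$ and for $\delta$ together.

Let $H$ be the one-holed torus with geodesic boundary filled by $\gamma$ and $\delta$. If $S$ is a once-punctured torus, put $H=S$.
A \textit{strand} of a system is a component, other than $\partial H$, of the intersection of one of its curves with $H$. It is an essential simple arc or a simple closed curve.

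Identify the interior of $H$ with $(\mathbb R^2-\mathbb Z^2)/\mathbb Z^2$ so that $\gamma$ is horizontal and $\delta$ is vertical. Each strand is isotopic to a straight one, with a primitive direction $(\pm B,A)$, where $A$ and $B$ are the numbers of points in which it meets $\gamma$ and $\delta$.
The strand is \textit{vertical} if $(A,B)=(1,0)$, \textit{horizontal} if $(A,B)=(0,1)$, and \textit{oblique} otherwise. The \textit{sign} of an oblique strand is the sign of its slope.

Let $\xi$ be a strand of $c$ with numbers $(A,B)$, and $\eta$ a strand of $c'$ with numbers $(A',B')$. Let $D$ be the absolute value of the determinant of their directions. Thus $D=|AB'-A'B|$ if they are oblique of the same sign, and $D=AB'+A'B$ otherwise.

Fix a component $\wt H$ of the preimage of $H$. By a lift of a strand we mean a complete geodesic which extends a lift of that strand to $\wt H$.
Let $n_\gamma(\xi,\eta)$ be the number of $\pi_1H$-orbits of pairs of lifts of $\xi$ and $\eta$ which cross and have a $\gamma$-transversal in $\wt H$. Define $n_\delta(\xi,\eta)$ likewise.
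Every lift of $\gamma$ or $\delta$ lies in a translate of $\wt H$. Hence
\begin{equation}\label{eq:local}
N_\gamma(c,c')\le\sum_{\xi,\eta}n_\gamma(\xi,\eta),\qquad
N_\delta(c,c')\le\sum_{\xi,\eta}n_\delta(\xi,\eta).
\end{equation}

Call a pair of lifts \textit{outer} if the two lifts cross a common boundary line of $\wt H$, and \textit{inner} otherwise. The orbits of inner pairs which cross correspond to the intersection points of the straight representatives. So there are $D$ of them if one of the strands is closed, and $\max(D-1,0)$ if both are arcs.

Outer pairs occur only when both strands are arcs. Each is equivalent to a pair crossing a fixed boundary line $\ell$ of $\wt H$. A lift crossing $\ell$ corresponds to a straight arc leaving the puncture, and its direction lifts to an \textit{angle} $\theta\in\mathbb R$. The following facts are read off from the flat picture.

\begin{itemize}
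\item[(a)] The lifts of a given arc which cross $\ell$ have angles $\theta_0+j\pi$, one for each $j\in\mathbb Z$. A generator of the stabilizer of $\ell$ adds $2\pi$. The angle determines the other boundary line of $\wt H$ crossed by the lift, and these lines occur in the order of their angles.
\item[(b)] The first lift of $\gamma$ met after entering $\wt H$ through $\ell$ is determined by the component of $\mathbb R-\pi\mathbb Z$ containing $\theta$, and it determines that component. No lift of $\gamma$ in $\wt H$ is met if $\theta\in\pi\mathbb Z$. Hence two lifts crossing $\ell$ have a $\gamma$-transversal in $\wt H$ only if their angles lie in the same component. The same holds for $\delta$ and $\mathbb R-(\pi/2+\pi\mathbb Z)$.
\item[(c)] Let $t$ denote the ideal endpoint of a lift behind $\ell$. By (a), these points can be ordered so that lifts with angles $\theta<\theta'$ are disjoint exactly when $t<t'$. In particular, a lift whose angle lies strictly between the angles of two disjoint lifts crosses at most one of them.
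\end{itemize}

We call the interval $(s\pi/2,(s+1)\pi/2)$ the $s$-th \textit{quadrant}.

\begin{lemma}\label{lem:table}
The number $n=n_\gamma(\xi,\eta)+n_\delta(\xi,\eta)$ satisfies the following.
\begin{itemize}
\item[\rm(1)] If $\xi$ and $\eta$ are oblique of opposite signs, then $n\le2(AB'+A'B)$.
\item[\rm(2)] If they are oblique of the same sign, then $n\le2(AB'+A'B)-2$.
\item[\rm(3)] If $\eta$ is oblique, then $n\le B'+1$ for vertical $\xi$, and $n\le A'+1$ for horizontal $\xi$. The term $+1$ can be dropped if $\xi$ or $\eta$ is closed. The same holds with the roles of $\xi$ and $\eta$ exchanged.
\item[\rm(4)] If both are vertical, or both are horizontal, then $n\le1$.
\item[\rm(5)] If one is vertical and the other is horizontal, then $n=0$.
\end{itemize}
\end{lemma}

\begin{proof}
A lift of a vertical strand crosses no lift of $\delta$ in $\wt H$, and a lift of a horizontal strand crosses no lift of $\gamma$ there. This gives (5). It also shows that an orbit of pairs contributes at most $1$ to $n$, unless both strands are oblique, when it contributes at most $2$.
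In (2) we have $D\le AB'+A'B-2$. If one of the strands is closed, there are no outer pairs, and all the claims follow. So we assume that both are arcs.

(1) The lifts of $\xi$ and $\eta$ crossing $\ell$ occupy alternate quadrants. By (b), a lift of $\eta$ can have a transversal only with the two neighboring lifts of $\xi$: a $\gamma$-transversal with one, and a $\delta$-transversal with the other. These neighbors are lifts of one simple curve, so they are disjoint. By (c), the lift of $\eta$ crosses at most one of them. There are two lifts of $\eta$ modulo the stabilizer of $\ell$. Hence $n\le2(D-1)+2=2D$.

(2) By (a) and (b), at most two orbits of outer pairs have a transversal. If $D>0$, then $n\le2(D-1)+4$. If $D=0$, the two lifts in such a pair have the same angle, so they cross the same two boundary lines. The two orbits are then one pair seen from its two ends, and $n\le2$. In both cases $n\le2D+2$.

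(3) Suppose that $\xi$ is vertical. Then $D=B'$, and again at most two orbits of outer pairs have a transversal. So $n\le(B'-1)+2$. The other cases are symmetric.

(4) Here $D=0$, and at most one orbit of outer pairs has a transversal, as in (2).
\end{proof}

\begin{proposition}\label{prop:m1}
Let $\gamma$ and $\delta$ be any two curves meeting once. Let $c$ and $c'$ be systems with $i(c,\gamma)=i(c,\delta)=a$ and $i(c',\gamma)=i(c',\delta)=a'$. Then
\[
N_\gamma(c,c')+N_\delta(c,c')\le4aa'.
\]
\end{proposition}

\begin{proof}
Nothing in this section has used the mapping class $f$. Put $e(\xi)=1$, $-1$ or $0$ according as the strand $\xi$ is vertical, horizontal or oblique. We claim that
\begin{equation}\label{eq:bilinear}
n_\gamma(\xi,\eta)+n_\delta(\xi,\eta)\le2(AB'+A'B)+\tfrac12e(\xi)(A'-B')+\tfrac12e(\eta)(A-B).
\end{equation}
In cases (1) and (2) of Lemma \ref{lem:table}, the right side is $2(AB'+A'B)$. In case (3), with $\xi$ vertical, it is $B'+(A'+B')/2\ge B'+1$, and the other possibilities in (3) are symmetric. In cases (4) and (5) it is $1$. This proves the claim.

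Sum \eqref{eq:bilinear} over all $\xi$ and $\eta$. Since $\sum A=\sum B=a$ and $\sum A'=\sum B'=a'$, the terms involving $e$ sum to zero, and the others sum to $4aa'$. Now apply \eqref{eq:local}.
\end{proof}

By \eqref{eq:key}, Lemma \ref{lem:tw}(3) and Proposition \ref{prop:m1}, we have $d\le4$ when $m=1$. Together with Theorem \ref{thm:generic}, this proves the first statement of Theorem \ref{thm:main}.

\section{The case where $m=1$, $d=4$}\label{sec:extreme}

Throughout this section $m=1$ and $d=4$. For any choice of $c$ and $c'$, equality then holds in \eqref{eq:local}, and in \eqref{eq:bilinear} for every pair of strands.
Notice that \eqref{eq:bilinear} is strict in cases (2) and (5) of Lemma \ref{lem:table}. It is also strict in case (3) when one of the strands is closed.

\begin{lemma}\label{lem:balance}
$N_\gamma(c,c')=N_\delta(c,c')$.
\end{lemma}

\begin{proof}
Let $0\le j<k$. The curves $\gamma_j$ and $\gamma_{j-k}$ meet once, and Proposition \ref{prop:m1} applies to them by \eqref{eq:equal}. By Lemmas \ref{lem:jump}(1) and \ref{lem:tw}(3),
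\[
4aa'\le w_j-w_{j-k}\le N_{\gamma_j}(c,c')+N_{\gamma_{j-k}}(c,c')\le4aa'.
\]
Hence $-w_{j-k}=N_{\gamma_{j-k}}(c,c')$. For $j=0$ we also get $w_0-w_{-k}=4aa'=w_0-w_{-1}$. Using $j=0$ and $j=k-1$, we obtain
\[
N_\delta(c,c')=-w_{-k}=-w_{-1}=N_{\gamma_{-1}}(c,c').
\]
The result follows from Lemma \ref{lem:jump}(2).
\end{proof}

\begin{lemma}
Neither $f$ nor $f_4$ is periodic.
\end{lemma}

\begin{proof}
If $f$ is periodic, choose $c$ to contain the two closed curves in $H$ with directions $(1,1)$ and $(-1,1)$. Take any strand $\eta$ of $c'$. If $\eta$ is oblique, it has the same sign as one of these curves, and we are in case (2). Otherwise we are in case (3) with a closed strand. In both cases \eqref{eq:bilinear} is strict, a contradiction. The argument for $f_4$ is the same.
\end{proof}

Hence we take both $c$ and $c'$ to be multicurves. Two strands of one multicurve are disjoint. So their directions have determinant $0$ or $\pm1$, and the determinant is $0$ if one of them is closed.

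\begin{lemma}\label{lem:oblique}
All strands of $c$ and $c'$ are oblique. Those of $c$ have one sign, and those of $c'$ have the other.
\end{lemma}

\begin{proof}
Suppose that $c$ has a vertical strand. Then every strand of $c$ has $B\le1$. Since $\sum A=\sum B$, some strand of $c$ has $A<B$, and it must be horizontal. These two strands are arcs.

Let $\eta$ be a strand of $c'$. Since case (5) does not occur, $\eta$ is oblique. Equality in case (3) shows that $\eta$ is an arc. It also shows that a lift of $\eta$ crossing $\ell$ crosses both the vertical lift and the horizontal lift whose angles are the endpoints of its quadrant. These two lifts are disjoint, which contradicts (c).

By symmetry, neither $c$ nor $c'$ has a vertical or a horizontal strand. The statement about signs holds because case (2) does not occur.
\end{proof}

\begin{lemma}\label{lem:noarc}
One of $c$ and $c'$ has no strand which is an arc.
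\end{lemma}

\begin{proof}
Assume not. Among the lifts crossing $\ell$, we may assume that those of $c$ lie in the even quadrants and those of $c'$ in the odd quadrants.
Equality holds in Lemma \ref{lem:table}(1) for every pair of strands, and this has two consequences.
First, each inner pair which crosses is counted in both $n_\gamma$ and $n_\delta$.
Second, let $\wt\eta$ be a lift of $c'$ in the $s$-th quadrant. For each arc $\xi$ of $c$, it crosses exactly one of the two lifts of $\xi$ in the quadrants $s-1$ and $s+1$, and this pair is counted once.

Call $\wt\eta$ \textit{forward} if it crosses some lift of $c$ in the quadrant $s+1$. We use the order in (c). Since $c$ is a multicurve, its lifts in a later quadrant have larger $t$ than those in an earlier one, and the same is true of $c'$.
If $\wt\eta$ is forward, then $t(\wt\eta)$ exceeds $t$ for all lifts of $c$ in the quadrant $s-1$. So $\wt\eta$ crosses none of these, and therefore it crosses all lifts of $c$ in the quadrant $s+1$.
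Any lift of $c'$ in the quadrant $s+2$ has still larger $t$. Hence it crosses no lift of $c$ in the quadrant $s+1$, and so it is forward too.
By repeating this and using the stabilizer of $\ell$, we see that either all lifts of $c'$ crossing $\ell$ are forward, or none is.

For odd $s$, the quadrants $s$ and $s+1$ lie in one component of $\mathbb R-(\pi/2+\pi\mathbb Z)$, and the quadrants $s-1$ and $s$ lie in one component of $\mathbb R-\pi\mathbb Z$. By (b), the outer pairs which are counted are therefore all counted in $n_\delta$ only, or all in $n_\gamma$ only. There is at least one such pair. Since equality holds in \eqref{eq:local}, we get $N_\gamma(c,c')\ne N_\delta(c,c')$. This contradicts Lemma \ref{lem:balance}.
\end{proof}

\begin{proposition}\label{prop:extreme}
$S$ is a once-punctured torus.
\end{proposition}

\begin{proof}
Let $g=f$ if $c$ has no arc, and $g=f_4$ otherwise. By Lemmas \ref{lem:oblique} and \ref{lem:noarc}, the corresponding $g$-invariant multicurve has a single strand, which is an oblique closed curve $x\subset H$. Thus $x$ is its only component which meets $\gamma$ or $\delta$.
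By \eqref{eq:orbit}, $g^k(\delta)=\gamma$, and so $g^k(x)=x$.
Since $H$ is filled by $x\cup\delta$ and also by $x\cup\gamma$, the class $g^k$ preserves $H$.

Suppose that $H\ne S$. Then $\partial H$ is a curve, and the curves $g^j(\partial H)$ with $0\le j<k$ form a $g$-invariant system.
For $0<j<k$, the subsurface $g^j(H)$ is filled by $\gamma_j$ and $\gamma_{j-k}$, both of which are disjoint from $\gamma$. Also $\partial H$ is disjoint from $\gamma$. So this system is disjoint from $\gamma$, contrary to $(*)$.
\end{proof}

If $d=4$, then $m\le2$ by Theorem \ref{thm:generic}, and $m\ne2$ by Proposition \ref{prop:m2}. Hence Proposition \ref{prop:extreme} completes the proof of Theorem \ref{thm:main}.

\section{Examples}\label{sec:examples}

We use the braid relations and the chain relations \cite[Sections 3.5 and 4.4]{FM}.

\begin{proposition}
On the twice-punctured torus, there are $f$ and $\gamma$ satisfying $(*)$ for which $0$ and $3$ are exceptional.
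\end{proposition}

\begin{proof}
Remove the points $(1/4,1/2)$ and $(3/4,1/2)$ from $\mathbb R^2/\mathbb Z^2$. Let $\gamma$ be the horizontal curve through $(0,0)$, and let $x$ and $z$ be the vertical curves through $(0,0)$ and $(1/2,0)$. Write $X=T_x$ and $Z=T_z$. The translation $h$ by $(1/2,0)$ is an involution which preserves $\gamma$ and interchanges $x$ and $z$. Put $f=Xh$.

A curve disjoint from $\gamma$, $f(\gamma)=X(\gamma)$ and $f^2(\gamma)=XZ(\gamma)$ is disjoint from $x$, hence from $Z(\gamma)$, and hence from $z$. Since $x\cup\gamma\cup z$ fills $S$, condition $(*)$ holds. The class $f$ preserves $\{x,z\}$, so $0$ is exceptional.

Next, $f_3^2=T^3XT^3Z$. The braid relations give $TXT^3=X^3TX$ and $(XT)^3=XT^2XT^2$. Hence $f_3^2=T^2X^3TZX$, which is conjugate to
\[
XT^2X^3TZ=(XT)^3\,T^{-2}\,(X^2TZ).
\]
The chain relation reads $1=(XTZ)^4=(XT)^3(ZT)(X^2TZ)$. Substituting this for $(XT)^3$, we find that $f_3^2$ is conjugate to $(T^2ZT)^{-1}$. This class fixes the boundary of a neighborhood of $\gamma\cup z$, which is a curve enclosing both punctures. So $3$ is exceptional.
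\end{proof}

\begin{proposition}
On a closed surface of any genus $g\ge2$, there are $f$ and $\gamma$ satisfying $(*)$ for which $0$, $1$ and $2$ are exceptional.
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_{2g}$ be a chain of curves. Put $\gamma=x_1$ and $f=T_{x_2}\cdots T_{x_{2g}}$. Then $f$ fixes the boundary of a neighborhood of $x_2\cup\dots\cup x_{2g}$, so it is reducible. The chain relations give $f_1^{4g+2}=f_2^{4g}=1$. Finally, $f_1(x_j)=x_{j+1}$ for $j<2g$, and the chain fills $S$. So $(*)$ holds for $f_1$, and hence for $f$.
\end{proof}

\end{document}
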